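\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\LARGE Separation of contact type hypersurfaces and\\[4pt]
Gromov--Witten invariants of higher genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that a closed symplectic manifold of dimension at least four has a nonzero
descendant Gromov--Witten invariant, of any genus and nonzero degree, with a point
insertion and all other insertions even. We prove that every hypersurface on which
the symplectic form is exact separates the manifold. Wendl proved this for
hypersurfaces of contact type in genus zero, and considered an extension to higher
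genus unlikely.
\end{abstract}

Must a hypersurface of contact type separate the closed symplectic manifold in which
it lies? An example of Etnyre shows that it need not, but it must if the manifold is
a rational or ruled four-manifold ([ABW]). The question arises because the theorems
that produce closed characteristics from holomorphic curves assume separation
([HV][LT][Lu]). In particular, the theorem of [Lu] applies to all separating
hypersurfaces of contact type once some Gromov--Witten invariant with a point
insertion, of any genus, is nonzero. Wendl showed that in genus zero such an
invariant already forces separation.

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension
$2n\ge4$, $S\subset M$ is a closed connected cooriented hypersurface, and
$a=PD[S]\in H^1(M;\Z)$. Thus $S$ separates $M$ exactly when $a=0$.

\head{Theorem 1 {\rm([W])}}{\it Let $[\omega]$ be integral, and let $S$ be
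pseudoconvex for some compatible almost complex structure, for instance of contact
type. Then every genus zero Gromov--Witten invariant of nonzero degree with an
insertion of the form $a\cup\alpha$ vanishes. In particular, $S$ separates if $M$
is uniruled.}

\medskip
The proof lifts holomorphic spheres to a covering of $M$. A curve of higher genus
may wind around $M$ through $S$, and then it does not lift. Wendl raised the higher
genus case in [W, \S1.3.2] and thought it unlikely that the theorem would survive.
We show that it does when $\omega|_S$ is exact and the insertions are even.
Exactness holds for every hypersurface of contact type, and we need no convexity.

Recall that for $A\in H_2(M;\Z)$ and $\alpha_i\in H^*(M;\Q)$ the descendant
invariants are
$$\langle\tau_{k_1}\alpha_1,\dots,\tau_{k_m}\alpha_m\rangle_{g,A}
=\int_{[\overline{\cM}_{g,m}(M,A)]^{\rm vir}}\ \prod_{i=1}^m\psi_i^{k_i}\,\ev_i^*\alpha_i ,$$
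where $\psi_i$ is the first Chern class of the $i$-th cotangent line. We use the
virtual class given by global Kuranishi charts ([AMS][HS]), so $\omega$ need not be
integral or semipositive. Our result is the following.

\head{Theorem 2}{\it Suppose that $\omega|_S$ is exact. Let $\alpha\in H^*(M;\Q)$
have odd degree at least three, and let $\alpha_2,\dots,\alpha_m$ have even degrees.
Then
$$\langle\tau_{k_1}(a\cup\alpha),\tau_{k_2}\alpha_2,\dots,\tau_{k_m}\alpha_m\rangle_{g,A}=0$$
for every genus $g\ge0$, every $A\ne0$ and all $k_i\ge0$.}

\medskip
If $a\neq0$, Poincar\'e duality writes the point class as $a\cup\alpha$ with
$\deg\alpha=2n-1\ge3$. Hence we obtain

\head{Corollary 3}{\it Suppose that
$\langle\tau_{k_1}[pt],\tau_{k_2}\alpha_2,\dots,\tau_{k_m}\alpha_m\rangle_{g,A}\ne0$
for some genus $g$, some $A\ne0$ and some even classes $\alpha_i$. Then every closed
connected cooriented hypersurface on which $\omega$ is exact separates $M$. In
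particular, every connected hypersurface of contact type does.}

\medskip
Exactness cannot be dropped, as $S^2\times S^1\subset S^2\times T^2$ shows.

We next recall what we need about virtual classes. A compact moduli space of stable
maps has a global Kuranishi chart $(G,T,E,s)$ ([AMS][HS]). Here $G$ is a compact Lie
group acting with finite stabilizers on a manifold $T$, and $s$ is an equivariant
section of a vector bundle $E\to T$. The moduli space is $s^{-1}(0)/G$, and the
stabilizers are the automorphism groups of the stable maps. A point of $T$ consists
of a framed pointed nodal curve, an element of a finite-dimensional space of
perturbations, and a map solving the perturbed Cauchy--Riemann equation. Evaluation
maps and cotangent lines are defined on $T$, and $T$ may be shrunk to any invariant
neighbourhood of $s^{-1}(0)$. The virtual class is dual to the Euler class of $E$
localized by $s$. We use three properties.

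\begin{description}
\item[(i)] After stabilization, $T$ is smooth and $TT-\mathfrak g-E$ is equivariantly
stably complex ([AMS]). Its fibre at a stable map is the sum of the index of the
complex linear Cauchy--Riemann operator and the virtual deformation space of the
pointed domain. The construction is natural in its auxiliary data. Let a finite
group $P$ act by deck transformations of a finite cover of $M$ and by permutations
of the marked points. If we pull the data back from $M$, replace the space of
perturbations by the sum of its translates, and smooth equivariantly, then
$G\times P$ acts on the chart and preserves these structures.

\item[(ii)] The virtual class does not depend on the choice of framings and
perturbations ([AMS][HS]). Indeed, two charts are both equivalent to the chart that
carries both framings and both perturbations. This comparison requires that the
families of domains be versal and the perturbed linearized equations surjective.

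\item[(iii)] Let $(G,T,E,s)$ be a smooth stably complex chart of even virtual
dimension, and let $\Xi\in K_G(T)$. Apply Kawasaki's index theorem ([K]) to the Dirac
symbol of $T/G$, twisted by $\Xi$ and by the compactly supported Koszul class of $s$.
This gives
$$\mathrm{Ind}(\Xi)=\sum_{(x)}\int_{[\cM^x]^{\rm vir}}
\frac{\ch_x(\Xi)\,\mathrm{Td}^x}{\ch_x(\lambda_{-1}N_x^*)}\ \in\ \Z.\leqno(1)$$
The sum is over the finitely many conjugacy classes of elements $x\in G$ that fix a
point of $s^{-1}(0)$. The \emph{sector} $\cM^x$ has the chart $(Z_G(x),T^x,E^x,s)$.
The class $\mathrm{Td}^x$ is the Todd class of the fixed part of $TT-\mathfrak g-E$,
and $N_x$ is the moving part. Finally, $\ch_x$ is the sum of the Chern characters of
the eigenbundles of $x$, each multiplied by its eigenvalue.
\end{description}

The idea of the proof is to replace a curve that does not lift by its full preimage
in the cyclic cover of large prime degree $p$. There it satisfies $p$ copies of each
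constraint. Exactness along $S$ bounds the area of a curve near any one lift of $S$,
independently of $p$. So the copies of the first constraint cannot all be met once
they are moved to the same lift. Formula (1) then shows that the original invariant
is divisible by $p$. Our splitting of $[\omega]$ is Viterbo's device as used in [Lu],
and the use of the infinite cyclic cover in Step 2 follows [W]. Kawasaki's formula
was applied to moduli spaces of stable maps in [GT].

\head{Proof of Theorem 2}We may assume that $S$ does not separate. Fix a compatible
$J$ and put $\cM=\overline{\cM}_{g,m}(M,A)$. We may also assume that
$d:=\omega(A)>0$ and that the integrand has degree $2\delta$, where
$$\delta=(n-3)(1-g)+c_1(A)+m$$
is the complex virtual dimension of $\cM$.

\medskip\noindent{\it Step 1. Splitting the symplectic class.}
Choose a collar $U=S\times(-4,4)$ with coordinate $t$, and write $\omega=d\lambda$ on
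$U$. Take a function $f$ supported in $\{|t|\le3\}$ and equal to $1$ on $\{|t|\le2\}$.
The closed form $\widehat\omega=\omega-d(f\lambda)$ represents $[\omega]$ and vanishes
on $\{|t|\le2\}$.

Let $p$ be an odd prime or $\infty$, and let $\pi:M_p\to M$ be the cyclic cover of
degree $p$ defined by $a$, with deck generator $\sigma$. We keep the names
$\omega,J,\lambda,f$ for their lifts. For $j\in\Z/p$, or $j\in\Z$ if $p=\infty$, let
$S_j=\sigma^jS_0$ and $U_j=\sigma^jU_0$ be the lifts of $S$ and $U$. Let $W_j$ be the
component of $M_p\setminus\pi^{-1}S$ that lies on the positive side of $S_j$ and the
negative side of $S_{j+1}$. Then $\pi^*\widehat\omega=\sum_j\omega_j$, where
$\omega_j$ is closed and compactly supported in $W_j$. For a map $u$ from a closed
nodal curve to $M_p$ put
$$d_j(u)=\int u^*\omega_j .$$
These numbers depend only on the homology class of $u$, and their sum is
$\int u^*\omega$.

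\medskip\noindent{\it Step 2. Curves that lift.}
For $(u,C)\in\cM$, consider the subgroup $a(u_*H_1(C;\Z))\subset\Z$. It is locally
constant on $\cM$. Indeed, the domain of a nearby stable map collapses onto $C$,
surjectively on $H_1$ and compatibly with the maps up to homotopy. Write
$\cM=\cM^0\sqcup\cM^1$, where this subgroup is zero on $\cM^0$ and nonzero on $\cM^1$.

A map in $\cM^0$ lifts to $M_\infty$. For a lift, only finitely many $d_j$ are
nonzero, and their sum is $d>0$. Hence exactly one lift satisfies
$\min\{j:d_j\ne0\}=0$. This lift depends continuously on the map, because the $d_j$
are homological. So $\ev_1:\cM^0\to M$ factors through $M_\infty$, on which $a$ pulls
back to zero. Therefore $\cM^0$ contributes nothing.

It remains to show that the integral $N\in\Q$ over $\cM^1$ is zero. We may assume
that $\cM^1$ is nonempty, and hence that $g\ge1$. From now on $p$ is a large prime.
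By compactness of $\cM^1$ we may assume that $u^*a\not\equiv0\pmod p$ for every
$u\in\cM^1$.

Let $\cN$ be the moduli space of connected stable maps $u:C\to M_p$ of genus
$g'=p(g-1)+1$, with marked points $z_{i,j}$ for $1\le i\le m$ and $j\in\Z/p$, such that
$$\pi_*[u]=pA,\qquad d_j(u)=d\quad\hbox{for all }j.\leqno(2)$$
It is compact, of complex virtual dimension $p\delta$. The group $P=(\Z/p)^m$ acts
on it: the element $h=(h_1,\dots,h_m)$ replaces $u$ by $\sigma^{h_1}u$ and $z_{i,j}$
by $z_{i,j-h_i}$. By (i), $\cN$ has a chart $(G,T,E,s)$ on which
$\widehat G=G\times P$ acts.

\medskip\noindent{\it Step 3. A local area bound.}
We claim that there is a constant $C_0$, independent of $p$, such that
$$\int_{u^{-1}(U_0)}u^*\omega\le C_0\qquad\hbox{for all }u\in\cN.\leqno(3)$$
Choose $\chi:[-2,2]\to[0,1]$ equal to $0$ near $-2$ and to $1$ near $2$. Choose
$\epsilon>0$ such that
$$\epsilon\,|(d\chi\wedge\lambda)(v,Jv)|\le\tfrac12\,\omega(v,Jv)
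\qquad\hbox{on }\{|t|\le2\}.$$
Put $w_j=(1+\epsilon)^{-|j|}$, where $|j|$ is the distance from $j$ to $0$ in $\Z/p$.
Define $\rho:M_p\to(0,1]$ to be $w_{j-1}+(w_j-w_{j-1})\chi(t)$ on
$\{|t|\le2\}\subset U_j$, and to be $w_j$ on the part of $W_j$ outside these collars.
Then
$$\Omega:=\sum_jw_j\omega_j+d(\rho f\lambda)=\rho\,\omega+d\rho\wedge\lambda .$$
Since $|w_j-w_{j-1}|\le\epsilon\min(w_j,w_{j-1})$, we have
$\Omega(v,Jv)\ge\frac12\rho\,\omega(v,Jv)$. Stokes' theorem and (2) give
$$\tfrac12\int(\rho\circ u)\,u^*\omega\ \le\ \int u^*\Omega\ =\ d\sum_jw_j\ \le\ d\,(1+2/\epsilon).$$
As $\rho\ge(1+\epsilon)^{-1}$ on $U_0$, this proves (3).

\medskip\noindent{\it Step 4. Vanishing on the cover.}
Let $\gamma\in H^*_c(U;\Q)$ be the product of the Thom class of $S$ with $\alpha|_U$.
Its degree is even and at least four. Lift it to $U_0$ and extend it by zero, which
gives $\gamma_0=PD[S_0]\cup\pi^*\alpha\in H^*(M_p;\Q)$. The $S_j$ are all homologous, so
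$$\sigma^*\gamma_0=\gamma_0,\qquad p\,\gamma_0=\pi^*(a\cup\alpha).\leqno(4)$$
We claim that for large $p$, after shrinking $T$,
$$\prod_{j\in\Z/p}\ev_{1,j}^*\gamma_0=0\quad\hbox{in }H^*(T/G;\Q).\leqno(5)$$

The class $\gamma$ is dual in $U$ to a smooth rational cycle of dimension at most
$2n-4$, with compact support $Z$. For small $r$, the set $Z$ is covered by
$O(r^{4-2n})$ balls of radius $r$. Compose the flows of finitely many compactly
supported vector fields on $U$ that span the tangent bundle along $Z$. This gives
diffeomorphisms $\phi_v$, indexed by a small closed Euclidean ball $D$, such that
$v\mapsto\phi_v(z)$ is a submersion for all $z$ near $Z$. Hence, for any ball $B$ of
radius $r$, the proportion of those $v\in D$ for which $\phi_v(Z)$ meets $B$ is
$O(r^{4-2n}\cdot r^{2n})=O(r^4)$.

Cover the compact set $\bigcup_v\phi_v(Z)$ by finitely many balls of radius $r$ whose
doubles lie in $U$ and have overlap bounded independently of $r$. Identify $U$ with
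$U_0$. If $u\in\cN$ meets one of these balls, then so does a nonconstant component of
$u$. By the monotonicity lemma, its area in the doubled ball is at least a fixed
multiple of $r^2$. By (3), $u$ therefore meets at most $C_1r^{-2}$ of the balls, where
$C_1$ is independent of $p$ and $r$.

Since $C_1r^{-2}\cdot O(r^4)\to0$, we can fix $r$ so small that every union of at most
$C_1r^{-2}$ of the balls misses some $\phi_v(Z)$. There are finitely many such unions.
So there are sets $Z_1,\dots,Z_K$ of the form $\phi_v(Z)$, independent of $p$, such
that no $u\in\cN$ meets all of them. Let $p\ge K$. The open sets
$\{\ev_{1,j}\notin Z_j\}$, $1\le j\le K$, cover $\cN$, and so they cover $T/G$ after
shrinking. The class $\ev_{1,j}^*\gamma_0$ vanishes on the $j$-th of them. The product
of these $K$ classes is therefore zero, which proves (5).

\medskip\noindent{\it Step 5. Symmetric curves.}
The stabilizer in $\widehat G$ of a point over $(u,C,z)\in\cN$ is the group of pairs
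$(h,\theta)\in P\times{\rm Aut}(C)$ with
$$u\circ\theta=\sigma^{h_1}\circ u,\qquad\theta(z_{i,j})=z_{i,j+h_i}.$$
Suppose that $h_1\ne0$ and that the order of $\theta$ is a power of $p$. Since the deck
group acts freely, every orbit of $\theta$ has length divisible by $p$. In particular
all $h_i$ are nonzero. We claim that $\theta^p=1$ if $p$ is large.

Let $\hbar>0$ be a lower bound for the areas of nonconstant closed $J$-curves in $M$.
Suppose that $\theta^p$ is not the identity on some nonconstant component. The union
of the translates of this component then covers its quotient by $\theta$ with degree
at least $p^2$, and $\pi\circ u$ factors through the quotient. Thus $pd\ge p^2\hbar$,
which is false for $p>d/\hbar$.

Now let $Y$ be a maximal connected contracted subcurve. It maps to a point, so it has
at least $p$ disjoint translates, and its arithmetic genus is at most $g'/p\le g$.
The automorphism $\theta^p$ fixes the marked points and the nodes at which $Y$ is
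attached. It therefore acts on $Y$ as an automorphism of a stable pointed curve of
genus at most $g$. Such an automorphism has order bounded in terms of $g$: the group
is trivial in genus zero, and otherwise it embeds in the automorphism group of the
stabilization with one marked point. So $\theta^p$ is the identity on $Y$ for large
$p$. This proves the claim.

Thus $\theta$ generates a free action of $\Z/p$, and $u$ descends to a stable map
$\bar u:C/\theta\to M$ of genus $g$ with $m$ marked points. Its class is $A$, provided
that $p$ does not divide the order of the torsion of $H_2(M;\Z)$. The curve $C$ is the
pullback of $M_p$ by $\bar u$ and is connected, so $\bar u\in\cM^1$. Conversely, every
$\bar u\in\cM^1$ has a connected pullback, and the pullback satisfies (2) by symmetry.
For given $h$, its labelling is determined by choosing each $z_{i,0}$ among $p$
preimages. So for each $h\in P$ with all $h_i\ne0$, the orbifold $\cN_h$ of quadruples
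$(u,C,z,\theta)$ as above is a covering of $\cM^1$ of degree $p^m$.

This identification respects virtual classes. Let $x\in\widehat G$ correspond to
$(h,\theta)$. A nearby point of $T^x$ is a curve with a free $\Z/p$-action, a
compatible framing, an invariant perturbation, and an equivariant solution of the
perturbed equation. Equivalently, it is a solution of a perturbed equation on the
quotient curve, together with framing data. Taking invariants under a finite group is
exact. Hence the quotient domains form a versal family, and the perturbed linearized
equation on them is surjective. The invariant part of the complex index is the
complex index on the quotient, so the orientations agree. By (ii), the virtual class
of the fixed chart is the pullback of $[\cM^1]^{\rm vir}$.

Finally, since $\theta$ acts freely, the holomorphic Lefschetz formula shows that the
virtual tangent space in (i) is a multiple of the regular representation of $\Z/p$.
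Its dimension is $p\delta$, so each character occurs with virtual multiplicity
$\delta$. With $\zeta=e^{2\pi\sqrt{-1}/p}$, the degree zero term of the denominator in
(1) is therefore
$$\prod_{k=1}^{p-1}(1-\zeta^k)^{\delta}=p^{\delta}.\leqno(6)$$

\medskip\noindent{\it Step 6. The congruence.}
Choose $\xi_1\in K_c(U)$ and $\xi_2,\dots,\xi_m\in K(M)$ with
$\ch\,\xi_1=b_1\gamma$ and $\ch\,\xi_i=b_i\alpha_i$, where the $b_i$ are positive
integers. Their product $b$ is independent of $p$. Lift $\xi_1$ to $U_0$ and extend
it by zero to $M_p$. On $T$ put
$$e_{1,j}=\sigma^{-j}\circ\ev_{1,j},\qquad e_{i,j}=\pi\circ\ev_{i,j}\quad(i\ge2),$$
$$\eta_{i,j}=e_{i,j}^*\xi_i\otimes(L_{i,j}-1)^{k_i},$$
where $L_{i,j}$ is the cotangent line at $z_{i,j}$. The $i$-th factor of $P$ permutes
the $e_{i,j}$ and the $L_{i,j}$ cyclically in $j$, and it preserves those with another
first index. The graded tensor product
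$$\Xi=\bigotimes_{i=1}^m\ \bigotimes_{j\in\Z/p}\eta_{i,j}$$
is thus a class in $K_{\widehat G}(T)$, as in Atiyah's power operation ([A]). We apply
(1) to the chart $(\widehat G,T,E,s)$. First we compute the terms of the elements $x$
whose order is a power of $p$, including $x=1$. Let $h$ be the image of $x$ in $P$.

If $h_1=0$, then $x$ acts trivially on each factor $e_{1,j}^*\xi_1$. By (4),
$\ch_x(\Xi)$ is then a multiple of the class in (5), and so it is zero.

If $h_1\ne0$, we are in the situation of Step 5. For each $i$, the element $x$ permutes
the $p$ factors $\eta_{i,j}$ cyclically. The trace of a cyclic permutation on a $p$-th
tensor power is the Adams operation $\Psi^p$ ([A]), which multiplies the part of degree
$2k$ of the Chern character by $p^k$. So on $\cN_h$ we have
$$\ch_x(\Xi)=b\,p^{\delta}\,\psi_1^{k_1}\,\ev_{1,0}^*\gamma_0\,
\prod_{i\ge2}\psi_i^{k_i}\,\ev_i^*\alpha_i\ +\ \hbox{terms of degree}>2\delta .$$
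The leading term already has top degree, so only the degree zero terms of the other
factors in (1) matter. By (4), (6) and Step 5, the integral over $\cN_h$ is
$b\,p^{m-1}N$. The sectors belonging to $h$ make up the quotient of $\cN_h$ by $P$,
which has order $p^m$, and there are $(p-1)^m$ choices of $h$. These sectors
therefore contribute in total
$$(p-1)^m\,bN/p.\leqno(7)$$

It remains to remove the elements whose order is not a power of $p$. Let $V$ be a
faithful complex representation of $\widehat G$, of dimension $\nu$. Take a cyclotomic
field that contains the eigenvalues of all the elements occurring in (1), and a prime
$\mathfrak p$ above $p$ whose residue field has $q$ elements. Put
$$\varphi=\prod_{k=1}^{\nu}\Bigl(1-\bigl(\Lambda^kV-\tbinom{\nu}{k}\bigr)^{q-1}\Bigr)
\in R(\widehat G).$$
A root of unity is congruent to $1$ modulo $\mathfrak p$ exactly when its order is a
power of $p$. Hence $\varphi(x)\equiv1\pmod{\mathfrak p}$ if the order of $x$ is a power
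of $p$, and $\varphi(x)\equiv0\pmod{\mathfrak p}$ otherwise.

Consider the integers $\mathrm{Ind}(\Xi\,\varphi^k)$ for $k=p^l$ as $l\to\infty$. On
each sector, $\ch_x(\varphi)=\varphi(x)+y_x$ with $y_x$ of positive degree. So the term
of $x$ in (1) has the form
$$\sum_{i}\tbinom ki\,\varphi(x)^{k-i}\,\beta_{x,i},$$
with finitely many cyclotomic numbers $\beta_{x,i}$ that do not depend on $k$. If
$\varphi(x)\equiv0$, this tends $\mathfrak p$-adically to zero. If the order of $x$ is a
power of $p$, it is $\varphi(x)^k$ times the term computed above, and
$\varphi(x)^k\to1$.

Thus (7) is a $p$-adic limit of integers, and so $bN\in p\Z_p$. The rational number
$bN$ does not depend on $p$, and this holds for all large primes. Hence
$N=0$.\hfill$\Box$

\head{Remark 4}In genus zero $\cM^1$ is empty. Step 2 then gives $\ev_1^*a=0$ on the
whole moduli space, so no restriction on the insertions is needed. The same is true
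if, in place of exactness, $S$ is weakly contact, that is, $J$-convex for some tame
$J$. Coorient $S$ so that its negative side is the convex one. By the maximum
principle, a nonconstant lifted stable map that meets $S_j$ also has points on the
positive side of $S_j$. The largest $j$ for which the lift meets $S_j\cup W_j$ is
therefore locally constant, and it normalizes the lift as in Step 2. So Theorem 1
holds for tame $J$ and arbitrary $[\omega]$, as expected in [W, \S1.1].

\head{Remark 5}In higher genus, the hypothesis discussed in [W] and [Lu] also allows
odd insertions and an arbitrary homology class of $\overline{\cM}_{g,m}$. Theorem 2
covers even insertions and descendant classes, including the primary invariants, which
correspond to the fundamental class of $\overline{\cM}_{g,m}$. Step 6 uses these
restrictions to construct $\Xi$. We have not proved the separation theorem without them.

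\end{document}
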